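\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Inertial manifolds of the Ginzburg--Landau equation]{The dimension of normally hyperbolic inertial manifolds\\ of the complex Ginzburg--Landau equation}
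\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove, for the complex Ginzburg--Landau equation on a circle of length $L$, the conjecture of Yang, Takeuchi, Ginelli, Chat\'e
and Radons that the inertial manifold is described by a number of hyperbolically isolated modes proportional to $L$. For all values of the
parameters, every dominated splitting over the global attractor with contracted second bundle has rank $\gtrsim L^{5/4}$. The same bound
follows for the dimension of every normally hyperbolic inertial manifold.

If the linear dispersion vanishes, the minimal dimension has order exactly $L^2$, so the classical spectral gap estimate is sharp.
If it does not vanish, we improve that estimate: there is a splitting of rank $O(L^{3/2})$, and it is tangent to an inertial manifold
of the time-one map. The lower bounds come from following a representation of a symmetry group from the zero solution to a plane wave.
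The upper bound comes from a Carleman-type estimate whose weight solves a Cauchy--Riemann equation on the space-time cylinder.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether normally hyperbolic inertial manifolds of the complex Ginzburg--Landau equation are extensive, that is, whether their
dimension can be proportional to the length of the domain, as conjectured in \cite{YT,TY}. It cannot, for any values of the parameters.

Let $\T=\R/L\Z$, $\delta=2\pi/L$, $\beta=1+ib$ and $\gamma=1+ic$ with $b,c\in\R$. The equation is
\begin{equation}\label{eq:CGL}
u_t=u+\beta u_{xx}-\gamma|u|^2u,\qquad x\in\T .
\end{equation}
It generates a semiflow $S_t$ on $X=L^2(\T;\C)$, which we regard as a real Hilbert space. The global attractor $\A$ is the union of the
bounded complete trajectories. It is compact and connected, and its dimension is of order $L$ \cite{GH,CE}. Doering, Gibbon, Holm and Nicolaenko \cite{DGHN}
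proved that $\A$ lies in an inertial manifold. The spectral gap condition, combined with the bound on $\sup|u|$ from \cite{Col,Mi}, gives such a
manifold of dimension $O(L^2)$. We know of no better estimate in the literature.

Yang, Takeuchi, Ginelli, Chat\'e and Radons \cite{YT} found numerically, for \eqref{eq:CGL} and for the Kuramoto--Sivashinsky equation,
that the tangent space along a chaotic trajectory splits into finitely many ``physical'' modes and a remainder which they dominate. The number of physical modes
appeared to be proportional to $L$. The same authors conjectured \cite{YT,TY} that these modes give the tangent space of the inertial manifold
at every point of the global attractor.

To state this precisely, let $T_t(u)$ be the solution operator of the linearization of \eqref{eq:CGL} along $S_tu$. A \emph{dominated splitting of rank $N$} is a
norm-continuous family of projections $P(u)$, $u\in\A$, of rank $N$ in $X$, whose ranges $E(u)$ and kernels $F(u)$ have two properties. First,
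$T_1(u)E(u)=E(S_1u)$ and $T_1(u)F(u)\subset F(S_1u)$. Second, for some $C'$ and $\theta<1$,
\begin{equation}\label{eq:dom}
\|T_k(u)w'\|\le C'\theta^k\min\bigl(1,\|T_k(u)w\|\bigr)
\end{equation}
for all $u\in\A$, all integers $k\ge0$ and all unit vectors $w\in E(u)$, $w'\in F(u)$. The constants $C'$ and $\theta$ may depend on $L$ in any way.

A \emph{normally hyperbolic inertial manifold} is a finite-dimensional $C^1$ submanifold $\M\supset\A$ such that $S_1\M\subset\M$, every orbit $S_ku$ approaches
$\M$ exponentially, and the tangent bundle of $\M$ over $\A$ is the bundle $E$ of a dominated splitting. We ask for invariance only under the time-one map; the
flow-invariant manifolds given by the spectral gap condition are examples. Let $N_*(L)$ be the least dimension of such a manifold. The
conjecture predicts $N_*(L)=O(L)$.

\begin{theoremL}\label{thm:A}
Fix $b,c\in\R$. There is $C=C(b,c)$ such that for all $L\ge8\pi$:
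\begin{enumerate}
\item If $b\ne0$, then $C^{-1}L^{5/4}\le N_*(L)\le CL^{3/2}$.
\item If $b=0$, then $\pi^{-2}L^2<N_*(L)\le CL^2$.
\end{enumerate}
The lower bounds hold for the rank of every dominated splitting.
\end{theoremL}

The table lists the orders of the bounds for $N_*(L)$. The previous lower bound is the dimension of the unstable manifold of $u=0$.
\begin{center}\small
\begin{tabular}{l|ll|ll}
&\multicolumn{2}{c|}{lower bound}&\multicolumn{2}{c}{upper bound}\\
&previous&Theorem~\ref{thm:A}&previous&Theorem~\ref{thm:A}\\ \hline
$b\ne0$&$L$&$L^{5/4}$&$L^2$&$L^{3/2}$\\
$b=0$&$L$&$L^2$&$L^2$&$L^2$
\end{tabular}
\end{center}
We do not determine the exact exponent for $b\ne0$, and we say nothing about manifolds that fail to be normally hyperbolic. The theorem
concerns the whole global attractor. It does not contradict the computations in \cite{YT,TY}, which sample individual trajectories at moderate $L$.

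The lower bounds follow from an explicit necessary condition. For $0\le q<1$, $r^2=1-q^2$ and $p>0$, put
\begin{equation}\label{eq:eps}
\varepsilon_q(p)=\Re\sqrt{\bigl(2qp+i(bp^2+cr^2)\bigr)^2+|\gamma|^2r^4}-2qp ,
\end{equation}
where the square root has nonnegative real part. This quantity measures the repulsion between the two Fourier modes $q\pm p$ in the presence of the plane wave of wavenumber $q$.

\begin{theoremL}\label{thm:B}
Let $L\ge8\pi$ and suppose that there is a dominated splitting of rank $N$. Then $N=4n+2$ for an integer $n$ with $\kappa:=n\delta>1-\delta$, and
\[
\varepsilon_q(\kappa-q)+\varepsilon_q(\kappa+\delta+q)<(2\kappa+\delta)\delta\qquad\text{for all }q\in\delta\Z\text{ with }0\le q<\min(1,\kappa).
\]
\end{theoremL}

The right side is the gap between two consecutive decay rates at $u=0$. For suitable $q$ the left side is $\gtrsim\kappa^{-3}$, and for $b=0$, $q=0$ it
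equals $2$. This accounts for the exponents $\frac54$ and $2$.

The upper bounds follow from a theorem on linear equations. Write $\Omega_a=\{(x,t)\in\C^2:|\Im x|,|\Im t|<a\}$, and let $\D$ be the space of
$v\in L^2(\T\times\R)$ with $v_t,v_{xx}\in L^2(\T\times\R)$.

\begin{theoremL}\label{thm:C}
Given $b\in\R$, $\sigma>0$ and $M\ge1$, there are $C_0,C_1$ with the following property. Let $L\ge8\pi$. Let $V,W$ be holomorphic on $\Omega_{3\sigma}$,
$L$-periodic in $x$ and bounded by $M$, and put $m(t)=L^{-1}\int_\T V(x,t)\,dx$. Let $K\in\delta(\Z+\frac12)$ satisfy
\[
K\ge C_0L^{1/2}\quad\text{if }b\ne0,\qquad K\ge C_0L\quad\text{if }b=0 .
\]
Then the real-linear operator
\begin{equation}\label{eq:H}
\cH v=v_t-\bigl(K^2-\Re m(t)\bigr)v-\beta v_{xx}-Vv-W\bar v
\end{equation}
is an isomorphism $\D\to L^2(\T\times\R)$, and $\|v\|_{L^2}\le C_1e^{C_1L/K}\|\cH v\|_{L^2}$.
\end{theoremL}

For $K\asymp L^{1/2}$ the spectral gap at wavenumber $K$ has size $K/L\asymp L^{-1/2}$, far below the size of $V$ and $W$. So $\cH$ is not a small perturbation
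of an operator with constant coefficients.

\subsection*{Main contributions}
Theorem~\ref{thm:B} rests on the fact that a dominated splitting is unique, and hence respects the symmetries of \eqref{eq:CGL}. Along the segment from $0$ to a plane wave, the splitting
therefore keeps a fixed rank in each four-dimensional Fourier block. The plane wave shifts the decay rates of right-moving and left-moving modes in opposite directions,
and the two families must not overtake each other.

Theorem~\ref{thm:C} rests on the fact that near each of its four characteristic frequencies, $\cH$ behaves like a Cauchy--Riemann operator with a potential. A factor $e^\phi$
removes the potential, at the cost of a constant $e^{CL/K}$. The four frequencies need different factors, but by analyticity they interact only at order $e^{-K/C}$.
The two exponents balance at $K\asymp L^{1/2}$.

\subsection*{Related work}
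The general theory is developed in \cite{FST,CLS,Ze}. Comparing the spectra at several equilibria, in order to exclude normally hyperbolic inertial manifolds, is an idea of
Mallet-Paret, Sell and Shao \cite{MSS}; see also Romanov \cite{Ro}. Their examples are specially constructed equations in dimension at least three. We use the standard equation in dimension one, and
compare representations as well as dimensions.

The subtraction of the mean $m(t)$ goes back to the spatial averaging of Mallet-Paret and Sell \cite{MS}.
Kostianko, Sun and Zelik \cite{KSZ} showed, in three dimensions, that dispersion averages out the term $W\bar v$; we use the same mechanism. Changes of
variable that remove lower-order terms in one dimension appear in \cite{KZ}, and removing a potential by solving a $\bar\partial$ equation is the classical
similarity principle \cite{Ve}. For the passage from invertibility to exponential dichotomy see \cite{CL}. Further numerical work on the conjecture is in \cite{KP,Ku}.

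\subsection*{Organization}
\S\ref{sec:prelim} collects the quoted results and proves that splittings are unique. Theorem~\ref{thm:B} is proved in \S\ref{sec:plane}. \S\ref{sec:tools} prepares
the proof of Theorem~\ref{thm:C}, which occupies \S\ref{sec:carleman}. Theorem~\ref{thm:A} is deduced in \S\ref{sec:proofs}, and \S\ref{sec:questions} states
the problems that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The attractor}
The amplitude bound in the next statement is due to Collet \cite{Col} (see also \cite{Mi}). The analyticity of bounded solutions is proved in \cite{TB}.

\begin{prop}[\cite{Col,Mi,TB}]\label{prop:analytic}
There are $\sigma,M_0>0$, depending only on $b$ and $c$, such that for every $L$ each complete trajectory in $\A$ extends holomorphically to $\Omega_{3\sigma}$ and is
bounded there by $M_0$.
\end{prop}

If $f$ is holomorphic on $\Omega_a$, we extend $\bar f$ from $\R^2$ by $\overline{f(\bar x,\bar t)}$. The difference $w=u_1-u_2$ of two complete trajectories in $\A$ solves
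\begin{equation}\label{eq:lin}
w_t=\beta w_{xx}+Vw+W\bar w,\qquad V=1-\gamma(|u_1|^2+|u_2|^2),\quad W=-\gamma u_1u_2 .
\end{equation}
Setting $u_1=u_2=u$ in the coefficients gives the linearization along $u$. In both cases $V$ and $W$ satisfy the hypotheses of Theorem~\ref{thm:C}, with $\sigma$ and $M$ independent of $L$.

\subsection*{Invariant manifolds}
The next statement is the classical spectral gap theorem. It is applied to \eqref{eq:CGL} with the nonlinearity cut off outside an absorbing ball of $H^1(\T)$, and it
applies because the gaps between the numbers $(n\delta)^2$ are unbounded. We use it with no control of the dimension.

\begin{prop}[{\cite{DGHN,CLS}, \cite[\S2]{Ze}}]\label{prop:classical}
Fix $L$ and $\lambda>0$. There is a $C^1$ graph $\M_0\supset\A$ over finitely many Fourier modes, carrying a $C^1$ flow that agrees with $S_t$ near $\A$, with the following
properties. Every solution of \eqref{eq:CGL} converges exponentially to a trajectory on $\M_0$. For $u\in\A$, the tangent space $T_u\M_0$ contains $w(0)$ whenever $w$ solves the
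linearized equation along $u$ on $(-\infty,0]$ and $\|w(t)\|=O(e^{\lambda|t|})$.
\end{prop}

\begin{prop}[Bonatti--Crovisier {\cite[Main Theorem]{BC}}]\label{prop:BC}
Let $f$ be a $C^1$ diffeomorphism of a finite-dimensional manifold, and let $\A$ be a compact invariant set with an invariant splitting $E\oplus F$ of the tangent bundle, in which $F$ is uniformly contracted and dominated by $E$.
Suppose that the strong stable manifold of each point of $\A$ meets $\A$ only at that point. Then $\A$ lies in the interior of a compact $C^1$ submanifold with boundary $\Sigma$ that is
tangent to $E$ along $\A$, and $\Sigma\cap f^{-1}(\Sigma)$ is a neighbourhood of $\A$ in $\Sigma$.
\end{prop}

(The theorem in \cite{BC} is stated for $f^{-1}$.)

\subsection*{Uniqueness and symmetry}
The following lemma is well known in finite dimensions.

\begin{lemma}\label{lem:unique}
There is at most one dominated splitting of a given rank. Consequently $P(gu)g=gP(u)$ for each of the maps $(gu)(x)=e^{i\vartheta}u(x+y)$, $\vartheta,y\in\R$.
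\end{lemma}
\begin{proof}
Let $P,P'$ be two splittings of the same rank. By \eqref{eq:dom}, if $w\notin F(u)$ and $w'\in F(u)$, then $T_kw\ne0$ for large $k$ and $\|T_kw'\|/\|T_kw\|\to0$. The same holds for $F'$.
If $F(u)\ne F'(u)$, then neither space contains the other, since they have the same finite codimension. Choosing $w\in F'\smallsetminus F$ and $w'\in F\smallsetminus F'$, we find that
a ratio and its reciprocal both tend to $0$. Hence $F=F'$.

Now $\Delta(u)=(P'(u)-P(u))|_{E(u)}$ maps $E(u)$ into $F(u)$, is bounded uniformly in $u$, and satisfies $\Delta(S_ku)T_k=T_k\Delta(u)$. By \eqref{eq:dom} and $S_k\A=\A$, we get
$\sup\|\Delta\|\le C'\theta^k\sup\|\Delta\|$ for all $k$. So $\Delta=0$ and $P=P'$.

Finally, $g$ is an isometry of $X$ commuting with $S_t$, so $g^{-1}P(gu)g$ is a dominated splitting of the same rank.
\end{proof}

\section{Plane waves: proof of Theorem~\ref{thm:B}}\label{sec:plane}

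Fix $q\in\delta\Z$ with $0\le q<1$, and let $r^2=1-q^2$. A function $a(t)e^{iqx}$ solves \eqref{eq:CGL} when $\dot a=(1-\beta q^2)a-\gamma|a|^2a$, and then
$\frac d{dt}|a|=(r^2-|a|^2)|a|$. Hence the segment
\[
u_a=ae^{iqx},\qquad0\le a\le r,
\]
lies in $\A$. Its endpoint generates the plane wave $S_tu_r=e^{-i\omega t}u_r$, where $-i\omega=1-\beta q^2-\gamma r^2$. For $p\in\delta\Z$, $p>0$, let
\[
X_p=\C e^{i(q+p)x}\oplus\C e^{i(q-p)x}.
\]

\begin{lemma}\label{lem:rank}
For any dominated splitting, $P(u_a)$ preserves $X_p$, and its rank on $X_p$ does not depend on $a\in[0,r]$.
\end{lemma}
\begin{proof}
The maps $(g_yw)(x)=e^{-iqy}w(x+y)$ fix $u_a$, so by Lemma~\ref{lem:unique} they commute with $P(u_a)$. So does
$\frac2L\int_0^L\cos(py)g_y\,dy$, which is the orthogonal projection onto $X_p$. A continuous family of projections in $X_p$ has constant rank.
\end{proof}

\begin{lemma}\label{lem:rates}
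For each sign $\pm$ there is a unit vector $w\in X_p$ with $\|T_t(u_r)w\|=e^{\lambda_\pm(p)t}$ for $t\ge0$, where
\[
\lambda_+(p)=q^2-r^2-(p-q)^2+\varepsilon_q(p),\qquad\lambda_-(p)=q^2-r^2-(p+q)^2-\varepsilon_q(p).
\]
\end{lemma}
\begin{proof}
Write the perturbation of the plane wave as $e^{i(qx-\omega t)}h$. The linearized equation becomes
$h_t=\beta(h_{xx}+2iqh_x)-\gamma r^2(h+\bar h)$. For $h=h_1e^{ipx}+\bar h_2e^{-ipx}$ this is the complex-linear system for $(h_1,h_2)$ with matrix
\[
\begin{pmatrix}-\beta(p^2+2qp)-\gamma r^2&-\gamma r^2\\-\bar\gamma r^2&-\bar\beta(p^2-2qp)-\bar\gamma r^2\end{pmatrix}.
\]
Its eigenvalues are $-p^2-r^2-2ibqp\pm\sqrt{z^2+|\gamma|^2r^4}$, where $z=2qp+i(bp^2+cr^2)$. By \eqref{eq:eps} their real parts are $\lambda_\pm(p)$. Take $w$ to correspond to an eigenvector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:unique}, $P(0)$ is complex-linear and commutes with translations. So it is the projection onto a set of Fourier modes $e^{i\xi x}$. The operator $T_t(0)$ multiplies such a
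mode by a number of modulus $e^{(1-\xi^2)t}$. By \eqref{eq:dom}, the set must be $\{|\xi|\le\kappa\}$ with $\kappa=n\delta$ and $\kappa+\delta>1$. Its real dimension is $N=4n+2$.

Let $0\le q<\min(1,\kappa)$, and put $p=\kappa-q$ and $p'=\kappa+\delta+q$. The block $X_p$ consists of the modes $\kappa$ and $2q-\kappa$, so $X_p\subset E(0)$. The block $X_{p'}$ consists
of the modes $\kappa+\delta+2q$ and $-\kappa-\delta$, so $X_{p'}\subset F(0)$. By Lemma~\ref{lem:rank},
\[
X_p\subset E(u_r),\qquad X_{p'}\subset F(u_r).
\]
Lemma~\ref{lem:rates} and \eqref{eq:dom} now give $\lambda_+(p')<\lambda_-(p)$. That is,
$-(\kappa+\delta)^2+\varepsilon_q(p')<-\kappa^2-\varepsilon_q(p)$.
\end{proof}

To use Theorem~\ref{thm:B} we need a lower bound for $\varepsilon_q$.

\begin{lemma}\label{lem:sqrt}
Let $z\in\C$ with $\Re z=\alpha\ge0$, and let $g>0$. Then
\[
\Re\sqrt{z^2+g^2}-\alpha\ge\frac{\alpha^2g^2}{(2\alpha+g)(|z|^2+g^2)} .
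\]
\end{lemma}
\begin{proof}
Put $R=\Re\sqrt{z^2+g^2}$, $J=|z^2+g^2|$ and $d=|z|^2-g^2$. Then $J^2=d^2+4\alpha^2g^2$. From $2R^2=J+\Re(z^2+g^2)$ we get $2(R^2-\alpha^2)=J-d$. Both $J$ and $|d|$ are at most $|z|^2+g^2$, so
\[
2g^2\ge J-d\ge J-|d|\ge\frac{J^2-d^2}{2(|z|^2+g^2)}=\frac{2\alpha^2g^2}{|z|^2+g^2}.
\]
The first inequality gives $R+\alpha\le2\alpha+g$. Dividing $R^2-\alpha^2$ by $R+\alpha$ gives the claim.
\end{proof}

\section{Frequency localization and the Cauchy--Riemann weight}\label{sec:tools}

In this section and the next, $\|\cdot\|$ is the norm of $L^2(\T\times\R)$, and constants $C$ depend only on $b$, $\sigma$ and $M$. The frequency of
$e^{i(\xi x+\nu t)}$ is $(\xi,\nu)\in\Lambda=\delta\Z\times\R$, and distances in $\Lambda$ are measured in the $\ell^1$ norm. We write $h(D)$ for the Fourier multiplier with symbol $h$, and
$\Pi_Z$ for the projection onto the frequencies in $Z\subset\Lambda$. Put $s=\sigma/2$.

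\begin{lemma}\label{lem:freq}
Let $B$ be holomorphic on $\Omega_{2\sigma}$, $L$-periodic in $x$ and bounded by $\Gamma$. If $\rho:\Lambda\to\R$ is bounded and $1$-Lipschitz, then
\[
\|e^{s\rho(D)}Bv\|\le C\Gamma\|e^{s\rho(D)}v\|.
\]
In particular, if $\dist(Z,Z')\ge d$, then $\|\Pi_{Z'}B\Pi_Zv\|\le C\Gamma e^{-sd}\|v\|$.
\end{lemma}
\begin{proof}
Take $\psi\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\Z^2}\psi(\cdot-j)=1$, and let $B_j=\psi(D-j)B$. This is the convolution of $B$, on $\R^2$, with $e^{i(j_1x+j_2t)}\check\psi$. The function $\check\psi$ is
entire and decays rapidly in $\Omega_{2\sigma}$. Shifting both contours by $\pm i\sigma$ gives $\sup_{\R^2}|B_j|\le C\Gamma e^{-\sigma|j|}$.

Cut $\Lambda$ into unit squares $I$. Multiplication by $B_j$ sends frequencies in $I$ into $I+j+[-1,1]^2$. On that set $\rho\le\inf_I\rho+|j|+4$, and for fixed $j$ these sets have bounded overlap. Hence
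$\|e^{s\rho(D)}B_jv\|\le C\Gamma e^{(s-\sigma)|j|}\|e^{s\rho(D)}v\|$, and we sum over $j$. For the last statement take $\rho=\min(\dist(\cdot,Z),d)$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $V$ be as in Theorem~\ref{thm:C}, with $m=0$, and let $K>0$. There is a holomorphic function $\phi$ on $\Omega_{2\sigma}$, $L$-periodic in $x$, such that
\[
\phi_t-2i\beta K\phi_x=V,\qquad|\phi|\le\frac{CL}K,\qquad|\phi_x|\le\frac{C\log L}K,\qquad|\phi_{xx}|\le\frac CK .
\]
\end{lemma}
\begin{proof}
Let $D_x=-i\partial_x$, so that the equation reads $\phi_t+2\beta KD_x\phi=V$. Take a smooth $\chi$ supported in $[\frac12,2]$ with $\sum_R\chi(\xi/R)=1$ for $\xi>0$, where $R$ runs over $2^\Z$.
Let $V_R^\pm=\chi(\pm D_x/R)V$. Since $m=0$, we have $V=\sum_{R\ge\delta/2}(V_R^++V_R^-)$. Cauchy's estimates for $\partial_x^3V$ give $|V_R^\pm|\le C\min(1,R^{-3})$ on $\Omega_{2\sigma}$. Define
\[
\phi_R^\pm(\cdot,t)=\pm\int_0^\infty e^{\mp2\beta K\tau D_x}V_R^\pm(\cdot,t\mp\tau)\,d\tau .
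\]
This solves the equation with right side $V_R^\pm$.

Let $\tilde\chi$ be smooth, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. For $j=0,1,2$, the multiplier $\tilde\chi(\xi/R)\xi^je^{-2\beta K\tau\xi}$ has a kernel of $L^1(\R)$ norm at most
\[
CR^j(1+KR\tau)^2e^{-KR\tau/2},
\]
as one sees by rescaling $\xi$ by $R$ and taking two derivatives. Integrating in $\tau$ gives $|\partial_x^j\phi_R^\pm|\le CK^{-1}R^{j-1}\min(1,R^{-3})$ on $\Omega_{2\sigma}$. Summing over $R\ge\delta/2$ and both signs
gives $\phi$ and the three bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:carleman}

\subsection{Reductions}
Substitute $v=e^{i\vartheta(t)}\tilde v$, where $\vartheta(t)=\int_0^t\Im m$. This replaces $V$ by $V-m$ and $W$ by $We^{-2i\vartheta}$, and removes $\Re m$ from \eqref{eq:H}. The holomorphic extension of $\vartheta$ is real on $\R$ and has bounded derivative, so its
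imaginary part is bounded on the strip. After enlarging $M$ we may therefore assume $m=0$. Then
\[
\cH v=p_1(D)v-Vv-W\bar v,\qquad p_1=i\nu+\beta\xi^2-K^2 .
\]
Since $K\in\delta(\Z+\frac12)$, every $\xi\in\delta\Z$ satisfies
\begin{equation}\label{eq:gap}
|\xi\pm K|\ge\pi/L,\qquad|p_1|\ge|\xi^2-K^2|\ge\pi K/L .
\end{equation}
Thus $p_1(D):\D\to L^2$ is an isomorphism.

It suffices to prove the estimate in Theorem~\ref{thm:C}. Indeed, it then holds for $(\tau V,\tau W)$ uniformly in $0\le\tau\le1$. It also bounds $\|p_1(D)v\|$, so the method of continuity gives invertibility.
If $K\ge C_0L$ with $\pi C_0\ge4M$, the estimate is immediate from \eqref{eq:gap}. This settles the case $b=0$.

Now let $b\ne0$. Replacing $v$ by $\bar v$ if necessary, we assume $b>0$. We take $C_0$ large, so that $K\ge C_0$ is large as well. Put $p_2=i\nu+\bar\beta\xi^2-K^2$, and for $\bv=(v_1,v_2)\in\D^2$ define
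\[
\bH\bv=\begin{pmatrix}p_1(D)v_1\\p_2(D)v_2\end{pmatrix}-\bB\bv,\qquad\bB=\begin{pmatrix}V&W\\\bar W&\bar V\end{pmatrix}.
\]
Then $\bH(v,\bar v)=(\cH v,\overline{\cH v})$. On $\R^2$ the symbol $p_1$ vanishes at $(\pm K,-bK^2)$, and $p_2$ vanishes at $(\pm K,bK^2)$. So there is one zero in each quadrant.
Partition $\Lambda$ into four quadrants according to the signs of $\xi$ and $\nu$, counting $0$ as positive.

\subsection{Separating the quadrants}
\begin{lemma}\label{lem:separate}
For each quadrant $Q$ and each $\bv\in\D^2$,
\[
\|\bH\Pi_Q\bv\|\le C\|\bH\bv\|+Ce^{-sK/2}\|\bv\|.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:freq} there is $M_1=M_1(\sigma,M)\ge1$ such that
\begin{equation}\label{eq:M1}
\|e^{s\rho(D)}\bB\bv\|\le M_1\|e^{s\rho(D)}\bv\|
\end{equation}
for all bounded $1$-Lipschitz $\rho$. Let $Z=\{\min(|p_1|,|p_2|)\le2M_1\}\subset\Lambda$. On $Z$ we have $|\xi^2-K^2|\le2M_1$ and $\bigl||\nu|-b\xi^2\bigr|\le2M_1$. As $K$ is large, $Z$ is at distance at least $K/2$ from
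both axes.

Let $\rho=\min(\dist(\cdot,Z),K/2)$. Treating $Z$ and its complement separately, we obtain
\[
\|e^{s\rho(D)}\bv\|\le\|\bv\|+\frac1{2M_1}\|e^{s\rho(D)}(\bH\bv+\bB\bv)\|\le\|\bv\|+\tfrac12e^{sK/2}\|\bH\bv\|+\tfrac12\|e^{s\rho(D)}\bv\|.
\]
Hence
\begin{equation}\label{eq:agmon}
\|e^{s\rho(D)}\bv\|\le2\|\bv\|+e^{sK/2}\|\bH\bv\|.
\end{equation}

The function $\min(\dist(\cdot,Z\cap Q),K/2)$ equals $\rho$ on $Q$ and equals $K/2$ on $Q^c$. Using it in \eqref{eq:M1} gives
$\|\Pi_{Q^c}\bB\Pi_Q\bv\|\le M_1e^{-sK/2}\|e^{s\rho(D)}\bv\|$. The same holds with $Q$ and $Q^c$ exchanged. Since
\[
\bH\Pi_Q\bv=\Pi_Q\bH\bv+\Pi_Q\bB\Pi_{Q^c}\bv-\Pi_{Q^c}\bB\Pi_Q\bv ,
\]
the lemma follows from \eqref{eq:agmon}.
\end{proof}

\subsection{The estimate in one quadrant}
\begin{prop}\label{prop:quadrant}
If $\bv\in\D^2$ has all its frequencies in one closed quadrant, then
\[
\|\bv\|\le Ce^{CL/K}\bigl(\|\bH\bv\|+K^2e^{-sK/2}\|\bv\|\bigr).
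\]
\end{prop}
\begin{proof}
The map $(v_1,v_2)\mapsto(\bar v_2,\bar v_1)$ commutes with $\bH$ and reverses all frequencies. The reflection $x\mapsto-x$ preserves the hypotheses on $V$ and $W$. So we may assume that the quadrant is
$Q=\{\xi\ge0,\ \nu\le0\}$.

\emph{Conjugation.} Take $\phi$ from Lemma~\ref{lem:phi}, and let $\Gamma=\exp(\sup_{\Omega_{2\sigma}}|\phi|)\le e^{CL/K}$. Since $(\log L)^2\le CL^{1/2}\le CK$, we have
\begin{equation}\label{eq:phismall}
|\phi_x|^2+|\phi_{xx}|\le C/K .
\end{equation}
Put $\by=e^{-\phi}\bv$, $\bff=e^{-\phi}\bH\bv$ and $\partial_K=\partial_x-iK$. Using $\phi_t-2i\beta K\phi_x=V$, we compute
\begin{align*}
f_1&=p_1(D)y_1-2\beta\phi_x\partial_Ky_1-\beta(\phi_{xx}+\phi_x^2)y_1-Wy_2,\\
f_2&=p_2(D)y_2-2\bar\beta\phi_x\partial_Ky_2+\bigl(V-\bar V-4bK\phi_x-\bar\beta(\phi_{xx}+\phi_x^2)\bigr)y_2-\bar Wy_1 .
\end{align*}
The potential $V$ has disappeared from the first line. Let
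\[
Y_1=K\|\partial_Ky_1\|,\qquad Y_2=K^2\|y_2\|+K\|\partial_Ky_2\|.
\]
Then \eqref{eq:phismall} gives
\begin{equation}\label{eq:two}
\begin{aligned}
\|p_1(D)y_1\|&\le\|\bff\|+CK^{-1}Y_1+CK^{-1}\|y_1\|+CK^{-2}Y_2,\\
\|p_2(D)y_2\|&\le\|\bff\|+CK^{-1}Y_2+C\|y_1\|.
\end{aligned}
\end{equation}

\emph{Frequencies far from $Q$.} Let $Q'=\{\xi\ge-K/2,\ \nu\le K/2\}$, let $\Pi'=1-\Pi_{Q'}$, and put
\[
\mathcal E=K^2\|\Pi'\by\|+K\|\Pi'\partial_K\by\|.
\]
We have $\partial_K\by=e^{-\phi}\partial_K\bv-\phi_xe^{-\phi}\bv$. Both $\bv$ and $\partial_K\bv$ have frequencies in $Q$, which is at distance at least $K/2$ from the complement of $Q'$. So Lemma~\ref{lem:freq} gives
$\mathcal E\le C\Gamma e^{-sK/2}(K^2\|\bv\|+K\|\partial_K\bv\|)$. Moreover $K|\xi|\le2K^2+|p_j|$ for $j=1,2$, so $K\|\partial_K\bv\|\le CK^2\|\bv\|+\|\bH\bv\|$. Thus
\begin{equation}\label{eq:E}
\|\bff\|+\mathcal E\le C\Gamma\bigl(\|\bH\bv\|+K^2e^{-sK/2}\|\bv\|\bigr).
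\end{equation}

\emph{Frequencies in $Q'$.} On $Q'$ we have $|p_1|\ge|\xi^2-K^2|\ge\frac K2|\xi-K|$. Also $|\Re p_2|\ge\frac34K^2$ if $|\xi|\le K/2$, while for $|\xi|>K/2$ we have
$|\Im p_2|\ge b\xi^2-K/2\ge b\xi^2/2$. Hence $K^2+K|\xi-K|\le C|p_2|$ on $Q'$. It follows that
\[
Y_1\le2\|p_1(D)y_1\|+\mathcal E,\qquad Y_2\le C\|p_2(D)y_2\|+\mathcal E .
\]
Insert \eqref{eq:two} and absorb the terms $CK^{-1}Y_j$. This gives, first for $Y_2$ and then for $Y_1$,
\[
Y_2\le C(\|\bff\|+\mathcal E+\|y_1\|),\qquad Y_1\le C(\|\bff\|+\mathcal E)+CK^{-1}\|y_1\|.
\]
By \eqref{eq:gap}, $Y_1\ge\pi(K/L)\|y_1\|$. Since $K/L\ge C_0^2/K$, the term $CK^{-1}\|y_1\|$ is absorbed when $C_0$ is large. Together with $\|y_2\|\le K^{-2}Y_2$, this yields
\[
\|\by\|\le C(1+L/K)(\|\bff\|+\mathcal E).
\]
Finally $\|\bv\|\le\Gamma\|\by\|$, and \eqref{eq:E} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
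Apply Proposition~\ref{prop:quadrant} to the four functions $\Pi_Q\bv$, and use Lemma~\ref{lem:separate}. For every $\bv\in\D^2$ we get
\[
\|\bv\|\le Ce^{CL/K}\|\bH\bv\|+CK^2e^{CL/K-sK/2}\|\bv\|.
\]
Here $L/K\le K/C_0^2$ and $K\ge C_0$. For $C_0$ large, the last coefficient is therefore at most $\frac12$. Taking $\bv=(v,\bar v)$ proves the estimate.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofs}

\subsection{Lower bounds}
Let $N=4n+2$ and $\kappa=n\delta$ be as in Theorem~\ref{thm:B}. Since $\delta\le\frac14$, we have $\kappa>\frac34$.

If $b=0$, take $q=0$. Then $\varepsilon_0(p)=\sqrt{-c^2+1+c^2}=1$ for all $p$. So $2<(2n+1)\delta^2$, and $N>4/\delta^2=L^2/\pi^2$.

For any $b$, choose $q\in\delta\Z\cap[\frac14,\frac12]$ and let $p'=\kappa+\delta+q$, so that $1\le p'\le2\kappa$. Apply Lemma~\ref{lem:sqrt} with $z=2qp+i(bp^2+cr^2)$ and $g=|\gamma|r^2$.
It shows that $\varepsilon_q(p)\ge0$ for all $p$. At $p=p'$ we have $\alpha\asymp p'$, $g\asymp1$ and $|z|\le Cp'^2$, so $\varepsilon_q(p')\ge C^{-1}\kappa^{-3}$. Theorem~\ref{thm:B} now gives
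$C^{-1}\kappa^{-3}<3\kappa\delta$. Hence $\kappa\ge C^{-1}L^{1/4}$ and $N>4\kappa/\delta\ge C^{-1}L^{5/4}$.

\subsection{The splitting}
Take $\sigma$ and $M$ for the coefficients in \eqref{eq:lin}. Let $K=(n+\frac12)\delta$ be the least value allowed by Theorem~\ref{thm:C} that also satisfies $K^2\ge M+1$. Then
$N=4n+2=4K/\delta$ is $O(L^{3/2})$ if $b\ne0$, and $O(L^2)$ if $b=0$. From now on $\|\cdot\|$ is the norm of $X$, and constants may depend on $L$.

\begin{prop}\label{prop:split}
There is a dominated splitting of rank $N$, and it is invariant under $T_t$ for all $t\ge0$.
\end{prop}
\begin{proof}
Each $u\in\A$ lies on a complete trajectory in $\A$, which is unique by analyticity. Let $\cH_u$ be the operator \eqref{eq:H} formed with the coefficients of the linearization along this trajectory. The solution operator of $\cH_uv=0$ is
\begin{equation}\label{eq:U}
U_t(u)=\exp\Bigl(\int_0^t(K^2-\Re m)\Bigr)T_t(u).
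\end{equation}
Let $F(u)$ be the set of values $v(0)$ of solutions in $L^2((0,\infty);X)$, and $E(u)$ the set of values $v(0)$ of solutions in $L^2((-\infty,0);X)$. These spaces are invariant.
A solution in $L^2(\R;X)$ has $p_1(D)v\in L^2$, so it lies in $\D$ and vanishes by Theorem~\ref{thm:C}. Hence $E(u)\cap F(u)=0$, and the backward solution through a vector of $E(u)$ is unique.

\emph{Decay.} Let $G\ge1$ bound all the $L^2$ operator norms of $\cH_u^{-1}$, and put $\eta=1/(2G)$. For bounded $\eta$-Lipschitz $\varphi(t)$ we have $\cH_u(e^\varphi g)=e^\varphi\cH_ug+\varphi'e^\varphi g$, so
\[
\|e^\varphi g\|_{L^2}\le2G\|e^\varphi\cH_ug\|_{L^2}\qquad(g\in\D).
\]
By truncation this also holds for $\varphi=\eta|t|$. The energy inequality gives
\begin{equation}\label{eq:energy}
\|g(t)\|^2\le C\int_{t-1}^t\bigl(\|g\|^2+\|\cH_ug\|^2\bigr).
\end{equation}

Fix a smooth $\chi(t)$ equal to $0$ for $t\le\frac13$ and to $1$ for $t\ge\frac23$. For $v_0\in X$ put $v(t)=U_t(u)v_0$ and $g=\cH_u^{-1}(\chi'v)$. The two estimates above give
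\begin{equation}\label{eq:gdecay}
\|g(t)\|\le Ce^{-\eta|t|}\|v_0\|\qquad(t\in\R).
\end{equation}
The function $\chi v-g$ solves the homogeneous equation on $\R$. It equals $-g$ for $t\le0$, and it equals $v-g$ for $t\ge1$. So $P(u)v_0:=-g(0)$ lies in $E(u)$, and $v_0-P(u)v_0$ lies in $F(u)$.
Thus $P(u)$ is the projection onto $E(u)$ along $F(u)$. By \eqref{eq:gdecay}, uniformly in $u$ and $t\ge0$,
\begin{equation}\label{eq:dich}
\|U_tw'\|\le Ce^{-\eta t}\|w'\|\quad(w'\in F),\qquad\|U_tw\|\ge C^{-1}e^{\eta t}\|w\|\quad(w\in E).
\end{equation}
Since $K^2-\Re m\ge1$, \eqref{eq:U} and \eqref{eq:dich} imply \eqref{eq:dom}.

\emph{Continuity and rank.} Let $u_j\to u$ in $\A$. By Proposition~\ref{prop:analytic}, Montel's theorem and the uniqueness of complete trajectories, the coefficients of $\cH_{u_j}$ converge boundedly and locally uniformly to those of $\cH_u$.
With the obvious notation,
\[
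\cH_{u_j}(g_j-g)=\chi'(v_j-v)+(\cH_u-\cH_{u_j})g .
\]
By \eqref{eq:gdecay} the right side tends to $0$ in $L^2$, uniformly for $\|v_0\|\le1$. Theorem~\ref{thm:C} and \eqref{eq:energy} then give $P(u_j)\to P(u)$ in norm.
As $\A$ is connected, the rank is constant. At $u=0$ we have $\cH_0=p_1(D)$, so $E(0)$ consists of the modes $|\xi|<K$ and has dimension $4n+2$.
\end{proof}

\subsection{The manifold}
Take $\M_0$ from Proposition~\ref{prop:classical} with $\lambda=K^2+M$, and let $f$ be the time-one map on $\M_0$. By \eqref{eq:U} and \eqref{eq:gdecay}, $E(u)\subset T_u\M_0$ for $u\in\A$. Therefore
\[
T_u\M_0=E(u)\oplus\bigl(F(u)\cap T_u\M_0\bigr),
\]
and this is a splitting of the kind required in Proposition~\ref{prop:BC}.

\begin{lemma}\label{lem:noconn}
Each strong stable manifold of $f$ meets $\A$ in at most one point.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be complete trajectories in $\A$ with $u_2(0)$ in the strong stable manifold of $u_1(0)$. Put $w=u_1-u_2$. Let $m$ be the mean of the coefficient $V$ in \eqref{eq:lin}, and set
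\[
v(t)=\exp\Bigl(\int_0^t(K^2-\Re m)\Bigr)w(t).
\]
Then $\cH v=0$, where $\cH$ has the coefficients \eqref{eq:lin}. Since $w$ is bounded, $v$ decays exponentially as $t\to-\infty$.

By \eqref{eq:dich} there is an integer $\ell$ with $\|U_\ell|_F\|\le\frac12$ on $\A$. Local strong stable manifolds are $C^1$ discs that are tangent to $F$ and depend continuously on the base point \cite{HPS}, and $w(t)\to0$ as $t\to+\infty$. Hence
\[
\|w((k+1)\ell)\|\le\bigl(\|T_\ell(u_1(k\ell))|_F\|+o(1)\bigr)\|w(k\ell)\|\qquad(k\to\infty).
\]
Moreover, $m$ differs by $o(1)$ from the corresponding mean for the linearization along $u_1$. So $\|v((k+1)\ell)\|\le(\frac12+o(1))\|v(k\ell)\|$, and $v$ also decays exponentially as $t\to+\infty$.
Thus $v\in\D$, and Theorem~\ref{thm:C} gives $v=0$.
\end{proof}

Proposition~\ref{prop:BC} now gives a locally invariant $C^1$ manifold $\Sigma\subset\M_0$ of dimension $N$, containing $\A$ and tangent to $E$. Since $\A$ is Lyapunov stable, it has arbitrarily small open
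neighbourhoods $O\subset\M_0$ with $f(O)\subset O$. For small $O$, the manifold $\M=\Sigma\cap O$ satisfies $S_1\M\subset\M$.

It remains to check attraction. The normal bundle of $\Sigma$ in $\M_0$ is uniformly contracted over $\A$. So for some integer $\ell$, and all $z\in\M_0$ close to $\A$, we have
$\dist(f^\ell z,\M)\le\frac12\dist(z,\M)$. Every solution of \eqref{eq:CGL} tends to $\A$ and converges exponentially to a trajectory on $\M_0$. Therefore its values at integer times approach $\M$ exponentially.
So $\M$ is a normally hyperbolic inertial manifold and $N_*(L)\le N$. This completes the proof of Theorem~\ref{thm:A}.\qed

\section{Questions}\label{sec:questions}

\begin{enumerate}
\item What is the exact order of $N_*(L)$ for $b\ne0$? Heuristically, when $K\ll L^{1/2}$, the factor $e^{CL/K}$ can amplify the exponentially weak reflection between the wavenumbers $\pm K$ to size one.
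This suggests $L^{3/2}$, but we have not exhibited trajectories of \eqref{eq:CGL} on which this happens.
\item Can the manifold of dimension $O(L^{3/2})$ be chosen invariant under $S_t$ for all $t\ge0$? The splitting has this invariance, but Proposition~\ref{prop:BC} concerns a single map.
\item Is there an inertial manifold of dimension $O(L)$ that is not normally hyperbolic?
\item The obstruction in Theorem~\ref{thm:B} uses the zero solution and an orbit joining it to a plane wave. Does a dominated splitting of rank $O(L)$ exist over the support of a physical invariant measure, in the chaotic regimes simulated in \cite{YT,TY}?
\end{enumerate}

\end{document}
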